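# Heisenberg-Limited Squeezed Ground States of a Spin-1 Condensate in Minimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quickly collisions in a spin-1 Bose-Einstein condensate can produce time-stationary squeezing. In the lossless single-mode model with $N$ atoms and strong single-atom control, any metrological gain $\Gamma\le N/90$ can be reached in a time $(1+o(1))\ln\Gamma/q_c$ and then kept indefinitely. Here $q_c$ is the critical quadratic Zeeman energy, and the $o(1)$ refers to large $\Gamma$. No single-atom control can lower the leading constant. By comparison, the double quench of Xin et al. takes a time of order $\sqrt\Gamma/q_c$, and its target states have gain at most of order $N^{1/3}$. The construction rests on a constant dressing field that reduces the collisions to pure pair creation. All bounds are proved at finite $N$.

---

An interferometer with $N$ independent atoms has a phase variance of at least $1/N$, the standard quantum limit. Entanglement can lower this variance by a gain $\Gamma$ of up to $N$, the Heisenberg limit [1]. Spin-1 condensates create the required correlations through spin-changing collisions, and a deep quench of the quadratic Zeeman energy produces strong spin-nematic squeezing [2,3]. That squeezing is transient, because the distribution keeps stretching and bends along a curved separatrix.

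Squeezing held in an eigenstate does not have this defect. Xin, Barrios, Cohen and Chapman [4] prepared ground states near the polar-ferromagnetic critical point with 6–8 dB of squeezing, and saw a fixed squeezing angle for 2 s. Their double quench reduces the variance by a factor $\eta$ in a time proportional to $\sqrt\eta$. It requires the critical point to be located to a relative precision $\eta^{-2}$ [5]. Squeezed extremal states near zero quadratic Zeeman energy, and shortcuts to them, were studied in Refs. [5,6]. More recently, Giovanoudis et al. found a gain of order $N^{2/3}$ that is reached in a time of order $N^{1/3}$ and can be frozen [7]. Masson proposed shortening adiabatic passage with an added cavity interaction [8].

Heisenberg scaling in logarithmic time is associated with two-axis countertwisting [9]. For two-level atoms, this interaction can be synthesized by driving [10], frozen at its optimum [11], or used as a counterdiabatic term [12]. An optical version for spinor condensates has just been proposed [13]. Repeated twists also improve on a single twist [14]. The fast growth of fluctuations at an unstable point is well understood [15], and general bounds on the growth of metrological gain are known [16]. We build on these ideas and claim none of them.

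This paper finds the optimal preparation time for the spin-1 condensate, including its leading constant, for all gains up to a fixed fraction of the Heisenberg limit. We show that the full growth rate of the deep quench can be converted into stationary squeezing, and that no single-atom control does better. To our knowledge, this matching pair of bounds, the dressing field, and the finite-$N$ guarantees for all later times are new. The work is theoretical.

We use the Hamiltonian of Ref. [4], with $\hbar=1$:

$$
H(q)=\frac{c}{2N}S^2-\frac q2Q_z,\qquad q_c=2|c|. \tag{1}
$$

Here $S$ is the collective spin, $Q_{\mu\nu}$ is the collective nematic tensor, and $Q_z=N-2(N_{+1}+N_{-1})$. All atoms start in $m_F=0$. The controls are single-atom terms, linear in $S_\mu$ and $Q_{\mu\nu}$. The coupling $c$ is fixed and may have either sign. We write

$$
\xi^2=\frac{\Delta S_x^2}{N},\qquad P=\tfrac12\langle Q_{yy}-Q_{zz}\rangle,\qquad \Gamma=\frac{P^2}{N\Delta S_x^2}. \tag{2}
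$$

Thus $\Gamma$ is the inverse Wineland parameter, and it accounts for any loss of contrast.

The idea has three parts. First, we store the state near $q=0$, at

$$
q_f=\frac{2c}{\eta^2-1}. \tag{3}
$$

The target $|\Omega\rangle$ is the zero-magnetization ground state of $H(q_f)/c$. For $c>0$, as in sodium, it is the ground state of $H(q_f)$ in that sector. For $c<0$, as in $^{87}$Rb, it is the highest state, which is equally stationary under Eq. (1). The negative $q_f$ needed there is available through microwave dressing [17]. A change of target is necessary, because the ground states at $c<0$ and $q\ge q_c$ have gain $O(N^{1/3})$ (Supplementary Section II).

Second, we stop the bending with a strong constant field $\Lambda D$, where

$$
D=\frac{3S_x-\sqrt7\,Q_{yz}+\sqrt8\,Q_{xy}}{\sqrt{24}}. \tag{4}
$$

This field has three equally spaced single-atom levels. The collisional shifts of the dressed levels add up to a constant, for every $c$ and $N$. The only resonant process left takes two atoms from the middle level to the two outer levels, or back. It is a three-mode form of countertwisting, and it runs at $1/(2\sqrt2)$ of the undressed rate.

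Third, we recover the lost rate. The undressed quench is used for almost the whole preparation. A bounded number of short dressed stages then cancels the accumulated bending to any prescribed order, and the field (4) completes the squeezing.

**Theorem 1.** *Let $10\le\eta\le N/20$. In the limit of strong dressing and fast pulses, there are two protocols:*

*(a) a single dressed quench between two pulses, of duration $T=2\sqrt2\,\ln\eta/q_c$;*

*(b) for each $\varepsilon>0$ and all $\eta\ge\eta_0(\varepsilon)$, a sequence of quenches and pulses of duration $T\le(1+\varepsilon)\ln\eta/q_c$, where $\eta_0$ and the number of stages depend only on $\varepsilon$.*

*Each prepares a state with*

$$
\xi^2(T)\le\frac1\eta+\frac9N. \tag{5}
$$

*If the state then evolves under $H(q_f)$, it satisfies for all $t\ge T$*

$$
\Delta S_x\le\min\Big\{\sqrt{N/\eta}+6.4,\ \sqrt{2N/\eta+9}\Big\},\qquad P\ge N-5\eta, \tag{6}
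$$

$$
F=|\langle\Omega|\Psi(t)\rangle|^2\ge1-30\,\eta/N. \tag{7}
$$

**Theorem 2.** *Add to Eq. (1) any time-dependent single-atom Hamiltonian, of any strength. At every time $t$,*

$$
\Gamma\le288\,e^{q_ct}. \tag{8}
$$

Protocol (a) and the storage bounds are treated in Methods. Protocol (b) and Theorem 2 are treated in Supplementary Section I.

Equation (6) gives $\Gamma\ge\eta/4.5$ at all later times. Taking $\eta=N/20$ yields a permanent gain of at least $N/90$. Taking $\eta=N/3000$ yields Heisenberg scaling together with $F\ge0.99$. Combining the theorems, the shortest time to reach and keep a gain $\Gamma$ is

$$
T_{\min}=\big(1+o(1)\big)\frac{\ln\Gamma}{q_c}\qquad(\Gamma\to\infty), \tag{9}
$$

uniformly over $N\ge90\,\Gamma$.

As an illustration, take $N=5\times10^4$ and $q_c=2\pi\times17$ Hz, as in Ref. [4], with $\eta=1000$. Protocol (a) lasts 0.18 s. In the ideal model, the bounds guarantee 29 dB of noise reduction at time $T$ and more than 25 dB of gain afterwards.

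Protocol (a) also removes the sensitivity to $c$ seen in Ref. [4], because neither Eq. (4) nor the pulses involve $|c|$ or $N$. Suppose the true coupling is $c'$, of the same sign as $c$. The prepared state is then the same as before, with $\eta$ replaced by $\eta'=\eta^{c'/c}$. If $10\le\eta'\le N/20$, energy conservation gives

$$
\xi^2(t)\le\frac1{\eta'}+\frac9N+\frac{q_f\,\eta'}{2c'}\qquad(t\ge T). \tag{10}
$$

At $\eta=1000$, a 1% error in $c$ changes this bound by less than 1%. The double quench would need a relative precision better than $10^{-6}$.

The theorems concern a closed single-mode system. They do not remove the noise from uncorrelated atom loss, which limited long storage in Ref. [4]. They also require strong control. At finite $\Lambda$, the prepared state lies within $Cq_c\sqrt{N\eta}/\Lambda$ of the ideal one in norm (Supplementary Section II). Fidelities and measurement distributions therefore converge when $\Lambda\gg q_c\sqrt{N\eta}$, a scale of about $2\pi\times120$ kHz in the example. For the variance we prove only the sufficient condition $\Lambda\gg q_cN\eta$, which is polynomial in $N$ but too demanding for that example. Protocol (b) is asymptotic and needs $c$ to be known, and we have not estimated $\eta_0$.

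In summary, the collisions of a spin-1 condensate suffice to prepare stationary squeezed states with Heisenberg scaling. The preparation time falls from the square root of the gain to its logarithm, and the coefficient $1/q_c$ is optimal.

## Methods

**Notation.** Let $a_+,a_0,a_-$ be the Zeeman modes and $k=a_+^\dagger a_+$. The Fock states $|k,N-2k,k\rangle$ span a space $\mathcal H_0$, and the states $|k,N-2k-1,k+1\rangle$ span $\mathcal H_1$. Define

$$
U=a_0^\dagger a_+,\qquad V=a_-^\dagger a_0,\qquad K=U^\dagger V=a_+^\dagger a_-^\dagger a_0^2 .
$$

Both $U$ and $V$ map $\mathcal H_0$ to $\mathcal H_1$, and $S_-=\sqrt2(U+V)$. On $\mathcal H_0$,

$$
U^\dagger U=k(N-2k+1),\qquad V^\dagger V=(k+1)(N-2k). \tag{M1}
$$

Axial symmetry gives $\Delta S_x=\|(U+V)\psi\|$ and $P=N-3\langle k\rangle$ for $\psi\in\mathcal H_0$. Dropping additive constants,

$$
H(q)=\frac cN(U+V)^\dagger(U+V)+2qk=\frac cN\big(K+K^\dagger-4k^2\big)+\Big(2q+2c-\frac cN\Big)k. \tag{M2}
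$$

We set $\delta=\eta/N$ and $r_f=\frac12\ln\eta$. The letter $C$ denotes absolute constants unless stated otherwise.

**Dressing field.** In Cartesian modes, $S^2=N(N+1)-A^\dagger A$ with $A=a_x^2+a_y^2+a_z^2$. For an angle $\gamma$, take the orthonormal spinors

$$
e_0=\sqrt{\tfrac23}\,\hat x+\frac{e^{i\gamma/2}}{\sqrt3}\hat z,\qquad
e_\pm=-\frac{\hat x}{\sqrt6}\pm\frac{\hat y}{\sqrt2}+\frac{e^{i\gamma/2}}{\sqrt3}\hat z ,
$$

with mode operators $b_j$ and occupations $n_j$. The single-atom matrices are $s_x=i|z\rangle\langle y|-i|y\rangle\langle z|$ and, for $j\ne l$, $q_{jl}=-|j\rangle\langle l|-|l\rangle\langle j|$. Hence

$$
D_\gamma:=n_+-n_-=\sqrt{\tfrac23}\Big(S_x\sin\tfrac\gamma2-Q_{yz}\cos\tfrac\gamma2\Big)+\frac{Q_{xy}}{\sqrt3}.
$$

The bilinear products $e_j\cdot e_l$ equal $\mu=(2+e^{i\gamma})/3$ for $j=l$, and $\nu=(e^{i\gamma}-1)/3$ otherwise. Therefore

$$
A=\mu b_+^2+2\nu b_+b_0+(\mu b_0^2+2\nu b_+b_-)+2\nu b_0b_-+\mu b_-^2 .
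$$

The five terms lower $D_\gamma$ by $2,1,0,-1,-2$. The part of $A^\dagger A$ that commutes with $D_\gamma$ is thus

$$
|\mu|^2\sum_jn_j(n_j-1)+4|\nu|^2\sum_{j<l}n_jn_l+\big(2\mu\bar\nu\,b_+^\dagger b_-^\dagger b_0^2+\text{h.c.}\big).
$$

We have $\sum_jn_j(n_j-1)=N(N-1)-2\sum_{j<l}n_jn_l$ and $4|\nu|^2-2|\mu|^2=-\frac29(1+8\cos\gamma)$. Up to a constant, the resonant interaction in $H(0)+\Lambda D_\gamma$ is then

$$
\frac{c\,(1+8\cos\gamma)}{9N}\sum_{j<l}n_jn_l-\frac cN\big(\mu\bar\nu\,b_+^\dagger b_-^\dagger b_0^2+\text{h.c.}\big). \tag{M3}
$$

At $\cos\gamma=-1/8$ the first term vanishes, $|\mu\nu|=1/(2\sqrt2)$, and $D_\gamma$ is the operator (4).

**Quench stages.** A dressed stage starts with a pulse taking each $a_j$ to $b_j$ and ends with the inverse pulse. The state has $D_\gamma=0$, so $\sum_{j<l}n_jn_l=2Nk-3k^2$. Away from $\cos\gamma=-1/8$, the term linear in $k$ is cancelled by a single-atom shift. A spinor phase shift, included in the pulses, gives $K$ any desired phase. An undressed stage uses Eq. (M2) with $q=-c+c/2N$ and the same kind of phase shift.

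Every stage therefore acts on $\mathcal H_0$ as

$$
\frac{d\psi}{dr}=\mathcal L\psi,\qquad \mathcal L=\frac{K^\dagger-K}{N}-\frac{ig\,k^2}{N}, \tag{M4}
$$

with the following parameters.

| Stage | $dr/dt$ | $g$ |
|---|---|---|
| Undressed | $q_c/2$ | $-4\,\mathrm{sgn}\,c$ |
| Dressed | $\lvert\mu\nu\rvert\,q_c/2$ | $-\mathrm{sgn}(c)\,(1+8\cos\gamma)/(3\lvert\mu\nu\rvert)$ |

By continuity there is $g_*\in(0,4]$ such that every $|g|\le g_*$ is realized with $|\mu\nu|\ge1/3$. Protocol (a) is $g=0$ on $0\le r\le r_f$, which takes the time stated in Theorem 1.

On $\mathcal H_0$ the matrix element of $K/N$ from $k$ to $k+1$ is at most $k+1$. Cauchy–Schwarz gives $d\langle k\rangle/dr\le2\sqrt{\langle k\rangle(\langle k\rangle+1)}$. So, for any $g(r)$,

$$
\langle k\rangle\le\sinh^2r. \tag{M5}
$$

**Weighted norms.** Put $u=U\psi$ and $v=V\psi$, and let $\rho=2(k+1)/N$ on $\mathcal H_1$. As maps from $\mathcal H_0$ to $\mathcal H_1$,

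$$
[U,K]=(N-4k-1)V,\qquad [V,K^\dagger]=-(N-4k-4)U,\qquad [U,k^2]=(2k+1)U,
$$

while $[U,K^\dagger]=[V,K]=[V,k^2]=0$. With primes for $d/dr$, we obtain the exact equations

$$
\begin{aligned}
u'&=\mathcal Lu-(1-2\rho+3/N)\,v-ig(\rho-1/N)\,u,\\
v'&=\mathcal Lv-(1-2\rho)\,u .
\end{aligned} \tag{M6}
$$

We control the terms in $\rho$ with a shrinking exponential weight, in the spirit of Ref. [18]. For $f\in\mathcal H_1$ and $\alpha\ge0$, let $\tilde f=e^{\alpha(k+1)}f$ and $\|f\|_\alpha=\|\tilde f\|$. On $\mathcal H_1$ the matrix elements of $K/N$ are at most $\sqrt{(k+1)(k+2)}$. Hence

$$
\mathrm{Re}\langle f,\mathcal Lf\rangle_\alpha=-\frac{2\sinh\alpha}{N}\,\mathrm{Re}\langle\tilde f,K\tilde f\rangle\le2\sinh\alpha\,\langle f,(k+1)f\rangle_\alpha .
$$

Choose $\alpha=2\,\mathrm{artanh}\,y$, where $0\le y<1$ solves

$$
y'=-2y-\kappa(r)/N,\qquad\kappa\ge2. \tag{M7}
$$

Since $\sinh\alpha=2y/(1-y^2)$, we have $\alpha'+2\sinh\alpha\le-2\kappa/N$. Every solution of $f'=\mathcal Lf+h$ then obeys

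$$
\tfrac12\big(\|f\|_\alpha^2\big)'\le-\kappa\langle f,\rho f\rangle_\alpha+\mathrm{Re}\langle f,h\rangle_\alpha . \tag{M8}
$$

Apply this to both lines of Eq. (M6) and add. The term in $g$ has no real part, and $|1-2\rho+3/2N|\le1+2\rho$. So $\|u\|_\alpha^2+\|v\|_\alpha^2$ grows at most as $e^{2r}$. Initially $u=0$ and $v=\sqrt N\,|0,N-1,1\rangle$. For any $g(r)$, therefore,

$$
\|v\|_\alpha\le\sqrt N\,e^{\alpha(0)}e^r. \tag{M9}
$$

**Squeezing in the single dressed quench.** When $g=0$, the vector $s=u+v$ satisfies

$$
s'=\mathcal Ls-(1-2\rho)s-3v/N.
$$

Equations (M8) and (M9) give

$$
\big(e^r\|s\|_\alpha\big)'\le3e^{\alpha(0)}e^{2r}/\sqrt N. \tag{M10}
$$

Take $\kappa=2$ and $y=(\eta e^{-2r}-1)/N$. Then $\alpha(r_f)=0$ and $e^{\alpha(0)}\le(1+\delta)/(1-\delta)$. Integrating up to $r_f$,

$$
\eta\,\xi^2(T)\le\Big[\frac{1+\delta}{1-\delta}\Big(1+\frac{3\delta}2\Big)\Big]^2\le1+8.3\,\delta . \tag{M11}
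$$

The last inequality holds at $\delta=0$ and $\delta=1/20$, and between them by convexity. This proves Eq. (5) for protocol (a). Equation (10) follows because $\Delta S_x^2/N+(2q_f/c')\langle k\rangle$ is conserved after $T$, and $\langle k\rangle\le\eta'/4$ at $T$.

**Long-term evolution.** This step and the next use only Eqs. (5) and (M5), so they apply to both protocols. Let

$$
w=\tanh r_f=\frac{\eta-1}{\eta+1},\qquad B=U+wV,\qquad z=(1-w)k .
$$

Up to a constant, $(Nw/c)H(q_f)$ equals

$$
\begin{aligned}
\mathcal R&=w(U+V)^\dagger(U+V)+N(1-w)^2k-Nw(1-w)\\
&=B^\dagger B+2z^2-(1+2w)z .
\end{aligned} \tag{M12}
$$

The first line uses $\eta^2-1=4w/(1-w)^2$. The second follows from Eq. (M1) and

$$
B^\dagger B-w(U+V)^\dagger(U+V)=(1-w)(U^\dagger U-wV^\dagger V).
$$

Insert Eq. (5) and $\langle k\rangle\le w^2/(1-w^2)$ into the first line of Eq. (M12). The terms proportional to $N$ cancel, leaving $\langle\mathcal R\rangle\le9w$. This bound holds at all later times, and it holds for $|\Omega\rangle$ by the variational principle.

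Let $\phi\in\mathcal H_0$ be any unit vector with $\langle\mathcal R\rangle\le9w$. The first line of Eq. (M12) gives

$$
\Delta S_x^2\le N(1-w)+9\le2N/\eta+9.
$$

The second line gives $\|B\phi\|^2+2\|z\phi\|^2-3\|z\phi\|\le9$. Consequently $\|z\phi\|\le3$, and

$$
\beta:=\|B\phi\|\le\sqrt{81/8}<3.19,\qquad\|k\phi\|\le\tfrac32(\eta+1)\le1.65\,\eta. \tag{M13}
$$

In particular $P\ge N-5\eta$.

Next, Eq. (M1) gives $\|V\phi\|^2-N\le\|U\phi\|^2\le(w\|V\phi\|+\beta)^2$. Solving this quadratic inequality,

$$
\|V\phi\|\le\frac{w\beta+\sqrt{\beta^2+(1-w^2)N}}{1-w^2}\le\frac\beta{1-w}+\sqrt{\frac N{1-w^2}} .
$$

Since $U+V=B+(1-w)V$, we get $\Delta S_x\le\sqrt{N/\eta}+2\beta$. This completes Eq. (6).

**Fidelity.** Let $\phi_k$ be the amplitudes of $\phi$ in the basis $(-1)^k|k,N-2k,k\rangle$, extended by zero. Put $\chi_k=(1-2k/N)\phi_k$. For $m=N-2k\ge1$,

$$
\chi_{k+1}-w\chi_k=\frac{\sqrt m}{N}\Big(\sqrt{m-1}\,\phi_{k+1}-w\sqrt m\,\phi_k\Big)+\frac{m-2-\sqrt{m(m-1)}}{N}\,\phi_{k+1},
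$$

and the left side vanishes for $m\le0$. The bracket multiplied by $\sqrt{k+1}$ is, up to sign, a component of $B\phi$. The last numerator has modulus at most $3/2$. Hence

$$
\Big(\sum_k(k+1)|\chi_{k+1}-w\chi_k|^2\Big)^{1/2}\le\frac\beta{\sqrt N}+\frac{3}{2N}\sqrt{\langle k\rangle}.
$$

Regard $\chi$ as the two-oscillator vector $\sum_k\chi_k|k,k\rangle$. The sum on the left is $1-w^2$ times the expected occupation of the Bogoliubov mode $(a_+-wa_-^\dagger)/\sqrt{1-w^2}$. On states with equal occupations, that number operator has the single zero mode $\chi^0_k\propto w^k$. Its other eigenvalues are at least 1.

Now $(1-w^2)^{-1/2}\le0.55\sqrt\eta$ and $\|\phi-\chi\|=2\|k\phi\|/N$. By Eq. (M13), the distance from $\phi$ to the line through $\chi^0$ is at most

$$
1.755\sqrt\delta+1.06\,\delta+3.3\,\delta\le2.73\sqrt\delta .
$$

This applies to both $\Psi(t)$ and $\Omega$. The triangle inequality for angles gives $1-F\le(5.46)^2\delta<30\,\delta$, which is Eq. (7).

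# Supplementary Information

## I. Theoretical details

**The fast sequence.** Fix an integer $L\ge1$ with $2/(L+1)<\varepsilon$. In this part, $C_L$ and all implied constants depend only on $L$.

We describe the bending by a real polynomial $\theta(\rho,r)=\sum_{j=1}^L\theta_j(r)\rho^j$, with $\theta(\rho,0)=0$. We require

$$
\partial_r\theta+2\rho(1-\rho)\cos\theta\,\partial_\rho\theta+2(1-2\rho)\sin\theta+g\rho=O(\rho^{L+1}). \tag{S1}
$$

Comparing powers of $\rho$, with $\theta_0=0$, this means

$$
\theta_j'=-2(j+1)(\theta_j-\theta_{j-1})-g\,\delta_{j1}+p_j(\theta_1,\dots,\theta_{j-1}). \tag{S2}
$$

Each $p_j$ is a polynomial without constant or linear terms. The system is triangular with negative diagonal. Induction on $j$ shows that the $\theta_j$ are bounded for all $r$ whenever $|g|\le4$. It also shows that for $g=0$ they tend to zero, uniformly over bounded initial data. The remainder in Eq. (S1) is therefore uniform in $r$ for $0\le\rho\le2$.

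Small coefficients can be steered exactly to zero. Let $J$ be the matrix of the linear part of Eq. (S2). It is bidiagonal with nonzero subdiagonal and distinct eigenvalues $-2(j+1)$. The first basis vector $\mathbf e$ is thus cyclic, and has a nonzero component along every eigenvector.

Apply constants $g_1,\dots,g_L$ on $L$ consecutive unit intervals of $r$. At the origin, the derivative of the final coefficients with respect to $g_i$ is

$$
-e^{(L-i)J}J^{-1}(e^J-1)\,\mathbf e .
$$

In the eigenbasis of $J$, these columns form a Vandermonde matrix with distinct nodes $e^{-2(j+1)}$, multiplied by an invertible diagonal matrix. They are linearly independent. By the implicit function theorem, every initial vector in some neighborhood of zero can be brought to zero with all $|g_i|\le g_*$.

Choose $r_w=r_w(L)$ so that an interval of this length with $g=0$ carries the bounded coefficients into that neighborhood. Set

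$$
r_2=\frac{L}{L+1}\,r_f,\qquad r_1=r_2-r_w-L,\qquad\eta_2=e^{2r_2}=\eta^{L/(L+1)} .
$$

For large $\eta$ we have $r_1>0$. Protocol (b) consists of:

1. the undressed stage on $[0,r_1]$;
2. a dressed stage with $g=0$, of length $r_w$;
3. the $L$ correcting stages, after which $\theta(\cdot,r_2)=0$;
4. a dressed stage with $g=0$ on $[r_2,r_f]$.

Its duration satisfies

$$
q_cT\le2r_1+6(r_f-r_1)=\Big(1+\frac2{L+1}\Big)\ln\eta+4(r_w+L),
$$

which is at most $(1+\varepsilon)\ln\eta$ for large $\eta$.

**Quantum fluctuations in the fast sequence.** On $\mathcal H_1$ define the diagonal unitary $W=e^{i\theta(\rho,r)}$ and its shifts $W_\pm=e^{i\theta(\rho\pm2/N,r)}$. We follow the vector

$$
\sigma=u+Wv,
$$

which equals $s$ at $r=0$ and at $r=r_2$. The boson algebra gives

$$
K^\dagger v=(k+2)(N-2k-2)\,u,\qquad Ku=k(N-2k+1)\,v,
$$

$$
[W,\mathcal L]=-\frac{(W_+-W)K^\dagger+(W-W_-)K}{N}.
$$

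Substitute these into Eq. (M6), using $u=\sigma-Wv$ and $Kv=W_-^{-1}(K\sigma-Ku)$. The result is exact:

$$
\sigma'=\mathcal L\sigma-\sigma+E_1\sigma+E_2v. \tag{S3}
$$

With $X_+=(W_+-W)(k+2)(N-2k-2)/N$ and $X_-=WW_-^{-1}-1$, the coefficients are

$$
\begin{aligned}
E_1&=1-W(1-2\rho)-ig(\rho-1/N)-X_+-X_-K/N,\\
E_2&=\partial_rW+(W^2-1)(1-2\rho)-3/N+ig(\rho-1/N)W\\
&\quad+X_+W+X_-\,k(N-2k+1)/N .
\end{aligned}
$$

Taylor's theorem gives, uniformly in $k$,

$$
X_+=iW\rho(1-\rho)\,\partial_\rho\theta+O(1/N),\qquad X_-=\frac{2i}N\,\partial_\rho\theta+O(1/N^2).
$$

Thus $E_2$ is $iW$ times the left side of Eq. (S1), plus $O(1/N)$. It is diagonal, and

$$
|E_2|\le C_L\big(\rho^{L+1}+1/N\big). \tag{S4}
$$

The diagonal part of $E_1$ is $O(\rho)$, because $\theta=O(\rho)$ and $\rho\ge2/N$. Its remaining part has matrix elements at most $C_L\sqrt{(k+1)(k+2)}/N$. Hence there is $\kappa_L\ge2$ such that

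$$
\mathrm{Re}\langle\sigma,E_1\sigma\rangle_\alpha\le\kappa_L\langle\sigma,\rho\sigma\rangle_\alpha\qquad\text{whenever }e^\alpha\le4. \tag{S5}
$$

In Eq. (M7), take $\kappa=\kappa_L$ before $r_2$, $\kappa=2$ afterwards, and $y(r_f)=0$. Then

$$
0\le y(r)\le\delta'e^{-2r},\qquad\delta'=\delta\,\Big(1+\frac{\kappa_L\eta_2}{2\eta}\Big),
$$

and $\delta'\le0.1$ for large $\eta$.

The function $y^*=y+e^{-2r}/2$ also solves Eq. (M7). Its weight satisfies $e^{\alpha^*}\le4$ and $\alpha^*-\alpha\ge e^{-2r}$. Applying Eq. (M9) with $\alpha^*$ gives, for $r\le r_2$,

$$
\|\rho^{L+1}v\|_\alpha\le C_L\Big(\frac{e^{2r}}N\Big)^{L+1}\|v\|_{\alpha^*}\le\frac{C_L\,e^r}{\sqrt N}.
$$

The last step uses $\eta_2^{L+1}=\eta^L\le N^L$.

Equations (M8), (M9) and (S3)–(S5) now give $(e^r\|\sigma\|_\alpha)'\le C_Le^{2r}/\sqrt N$ on $[0,r_2]$. On $[r_2,r_f]$, Eq. (M10) applies. Integrating over both intervals,

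$$
\sqrt{\eta\,\xi^2(T)}\le\frac{1+\delta'}{1-\delta'}\Big(1+\frac{3\delta}2\Big)+C_L\frac{\eta_2}{N}.
$$

This exceeds the bracket in Eq. (M11) by at most $C_L\,\delta\,\eta^{-1/(L+1)}$. Its square is therefore at most $1+9\delta$ once $\eta$ exceeds a threshold that depends only on $L$. This proves Eq. (5) for protocol (b) and completes Theorem 1. ∎

**Proof of Theorem 2.** We count the atoms outside the mean-field state, following Pickl [19]. The counting function is chosen to keep the sharp growth rate.

Up to a constant, the Hamiltonian is $-(c/2N)A^\dagger A+h(t)$, with $h$ a single-atom term. Let the unit spinor $\zeta(t)$ start at $\hat z$ and evolve under

$$
h_{\rm mf}=h-\frac{c(N-1)}N\,|\bar\zeta\rangle\langle\bar\zeta| ,
$$

where the bar conjugates Cartesian components. Let $b_0$ now annihilate $\zeta$, let $b_1,b_2$ complete the basis, and put $n=b_1^\dagger b_1+b_2^\dagger b_2$. Then

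$$
A=m\,b_0^2+2b_0\ell+A_\perp,\qquad m=\zeta\cdot\zeta,
$$

where $\ell$ is linear and $A_\perp$ is quadratic in $b_1,b_2$. Their coefficients are blocks of a symmetric unitary matrix. So $|m|\le1$, and on the subspace with a given $n$,

$$
\|\ell\|\le\sqrt n,\qquad\|\ell^\dagger\|\le\sqrt{n+1},\qquad\|A_\perp^\dagger\|\le n+2 .
$$

For the last bound, the Takagi factorization writes $A_\perp$, in suitable modes, as a convex combination of the operators $\pm b_1^2\pm b_2^2$. Each of these is twice the product of two orthonormal mode operators.

For any function $\Phi$,

$$
\frac{d\langle\Phi(n)\rangle}{dt}=i\langle[H-h_{\rm mf},\Phi(n)]\rangle,
$$

$$
H-h_{\rm mf}=-\frac c{2N}\Big[A^\dagger A-2(N-1)(mb_0+\ell)^\dagger(mb_0+\ell)\Big].
$$

The control has dropped out. The parts that raise $n$ by one and by two are

$$
R_1=-\frac cN\big(A_\perp^\dagger\ell-m\,\ell^\dagger n\big)b_0,\qquad R_2=-\frac c{2N}\,m\,A_\perp^\dagger b_0^2 .
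$$

Write $x=n+2$ and $\tau=\sqrt{x/(N+2)}\le1$. Both operators vanish at $n=N$. For $n<N$,

$$
\|R_1\|\le q_c\frac{(n+1)^{3/2}}{\sqrt N}\le q_c\,x\tau,\qquad\|R_2\|\le\frac{q_c\,x}4 .
$$

Choose $\Phi=x/(1+2\tau)^2$. Its derivative $d\Phi/dx=(1+2\tau)^{-3}$ is decreasing. Hence $\|R_j\|\,[\Phi(n+j)-\Phi(n)]\le I_j(n)$, with

$$
I_1=\frac{q_c\,x\tau}{(1+2\tau)^3},\qquad I_2=\frac{q_c\,x}{2(1+2\tau)^3}.
$$

Both increase with $n$ because $\tau\le1$. If $\pi_n$ is the probability of the value $n$, then

$$
\frac{d\langle\Phi\rangle}{dt}\le\sum_{j=1}^2\sum_n2I_j(n)\sqrt{\pi_n\pi_{n+j}}\le2\langle I_1+I_2\rangle=q_c\langle\Phi\rangle .
$$

Initially $\Phi\le2$, and always $\Phi\ge x/9$. Therefore $\langle n+2\rangle\le18\,e^{q_ct}$.

Finally, let $O$ be a collective single-atom observable whose matrix $o$ has norm at most 1. Split $O-N\langle\zeta|o|\zeta\rangle$ into the parts that lower, raise and conserve $n$. Acting on the state, these give vectors of norm at most $\sqrt{N\langle n\rangle}$, $\sqrt{N\langle n+1\rangle}$ and $2\sqrt{N\langle n\rangle}$. So

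$$
\Delta O^2\le16N\langle n+1\rangle\le288\,Ne^{q_ct}.
$$

The uncertainty relation $\Delta S_x\Delta Q_{yz}\ge|P|$ gives $\Gamma\le\Delta Q_{yz}^2/N$, which proves Eq. (8). Since $\Delta O^2$ is the quantum Fisher information for the generator $O/2$, another readout cannot evade the bound. ∎

## II. Supplementary estimates

**Finite dressing strength.** We may assume $\Lambda\ge q_c\sqrt N$, since the claimed bound is otherwise trivial. Here $n=N-a_0^\dagger a_0$, and $\langle\cdot\rangle_0$ is the expectation in $|0,N,0\rangle$.

Say that $Z$ has strength $\lambda$ if it is a bounded sum of terms $N^{1-p}\sum z_{i_1\dots i_p}$, taken over distinct atoms, with $p\le3$ and $\|z\|\le C\lambda$. For every unit vector $\chi$,

$$
\|(Z-\langle Z\rangle_0)\chi\|\le C\lambda\sqrt{N\langle n+1\rangle_\chi}. \tag{S6}
$$

To see this, put $Z$ in normal order. A monomial containing $a_\pm$ or $a_\pm^\dagger$ maps $\chi$ to a vector of norm at most $CN^{p-1/2}\sqrt{\langle n+1\rangle_\chi}$. The remaining monomial $a_0^{\dagger p}a_0^p$ differs from its value at $n=0$ by at most $pN^{p-1}n\le pN^{p-1/2}\sqrt n$.

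Conjugated by its pulses, a dressed stage has the Hamiltonian $\Lambda S_z+H_0+H_{\rm osc}$. Here $H_0$ generates Eq. (M4), and $H_{\rm osc}=\sum_{0<|j|\le4}H_j$ with $[S_z,H_j]=jH_j$. Define the anti-Hermitian operator $Y=\sum_{j\ne0}H_j/(j\Lambda)$, so that $[Y,\Lambda S_z]=-H_{\rm osc}$. Differentiating $e^{sY}(\Lambda S_z+H_0+sH_{\rm osc})e^{-sY}$ in $s$ gives

$$
e^Y(\Lambda S_z+H_0+H_{\rm osc})e^{-Y}=\Lambda S_z+H_0+\int_0^1e^{sY}[Y,H_0+sH_{\rm osc}]e^{-sY}ds .
$$

The operators $Y$ and $[n,Y]$ have strength $q_c/\Lambda$ and zero mean in $|0,N,0\rangle$. By Eq. (S6), $e^{-sY}$ changes $\sqrt{\langle n+1\rangle}$ by at most $Cq_c\sqrt N/\Lambda\le C$. The commutator in the integral has strength $q_c^2/\Lambda$, because only terms sharing an atom fail to commute.

The ideal state $\psi$ has $S_z\psi=0$ and, by Eq. (M5), $\langle n+1\rangle\le e^{2r}$. Hence $\|(e^{\pm Y}-1)\psi\|\le Cq_c\sqrt Ne^r/\Lambda$. After subtraction of a real constant, the integral maps $\psi$ to a vector of norm at most $Cq_c^2\sqrt Ne^r/\Lambda$.

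Duhamel's formula, with $dt\le6\,dr/q_c$, bounds the error of the stage by $Cq_c\sqrt{N\eta}/\Lambda$, up to a global phase. A pulse of duration $O(1/\Lambda)$ obeys the same bound, by Eq. (S6) in its rotating frame. The errors add, so the total constant depends only on the number of stages.

Later evolution preserves this distance. Since $\|S_x\|=N$, the bounds on $\Delta S_x$ increase by at most $N$ times the distance. That increase is negligible against $\sqrt{N/\eta}$ when $\Lambda\gg q_cN\eta$.

**Ground states above the critical point.** The scaling here is familiar from the Lipkin-Meshkov-Glick model [20], and we include a short derivation. For $c<0$, Eqs. (M1) and (M2) give, up to a constant,

$$
\frac{H(q)}{q_c}=\frac{(U-V)^\dagger(U-V)}{2N}+\frac{4k^2+k}{N}+2\Big(\frac q{q_c}-1\Big)k .
$$

At $q=q_c$, take trial Fock amplitudes proportional to $\max(1-k/M,0)$, with $M=\lceil N^{1/3}\rceil$. Their energy is $O(1/M+M^2/N)=O(N^{-1/3})$. All terms are nonnegative, so the ground state has $\langle k\rangle=O(N^{1/3})$.

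The ground-state energy is concave in $q$, so $\langle k\rangle$ does not increase for $q>q_c$. Every quadrature in the $S_x$–$Q_{yz}$ plane has variance at most $2\langle U^\dagger U+V^\dagger V\rangle\le2N(1+2\langle k\rangle)$. By the uncertainty relation, the gain in the conjugate quadrature is at most $2+4\langle k\rangle=O(N^{1/3})$.
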